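\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\BB}{\mathbb B}
\newcommand{\TT}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{Mass endomorphism, limit sets and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a rigidity theorem for the mass endomorphism of the Dirac operator in dimensions at least $3$. On a closed conformally flat spin manifold with positive Yamabe invariant it can vanish identically only if the limit set of the holonomy group lies in a round circle, and this is sharp. On a closed hyperbolic spin manifold without harmonic spinors it never vanishes identically. Outside the circle case, this gives the strict spinorial Aubin inequality on all these manifolds. The proof continues the mass endomorphism to a potential on hyperbolic space and finds a singularity of this potential next to a closed geodesic.
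\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed conformally flat spin manifold without harmonic spinors. Removing the Euclidean singularity from the Green's function of the Dirac operator and restricting to the diagonal gives the mass endomorphism $\alpha$ of Ammann, Humbert and Morel \cite{AHM}. In the Yamabe problem for the Dirac operator it takes the place that the ADM mass has in Schoen's solution of the Yamabe problem \cite{Schoen}. A single point with $\alpha(p)\neq0$ yields a strict inequality of Aubin type, and with it a minimizer. In the scalar problem, the rigidity part of the positive mass theorem says that the mass vanishes only on the round sphere. As far as we know, no statement of this kind has been available for $\alpha$, which has no sign and also vanishes on flat tori.

Hermann \cite{Hermann} in dimension $3$, and Ammann, Dahl, Hermann and Humbert \cite{ADHH} in all dimensions $n\geq3$, showed that $\alpha(p)\neq0$ for generic metrics among those which are flat near $p$ and have invertible Dirac operator. Their deformations leave the class of conformally flat metrics and say nothing about a given metric. The only explicit examples listed in \cite{ADHH} are the projective spaces $\R P^{4k+3}$. In this paper we prove a rigidity theorem for $\alpha$. It applies to all conformally flat manifolds with positive Yamabe invariant and to all hyperbolic manifolds without harmonic spinors, see Theorem~\ref{main}.

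\section{Definitions and main result}

In this section we recall the mass endomorphism and the limit set of a conformally flat manifold. We then state the results and discuss their consequences. Throughout, $M$ is a closed connected spin manifold of dimension $n\geq3$, and conformally flat means locally conformally flat.

\subsection{Mass endomorphism}

Let $g$ be conformally flat with invertible Dirac operator, and let $p\in M$. Choose a metric in $[g]$ which is flat near $p$. In Euclidean coordinates the Green's function of its Dirac operator has the form
\[
G(x,p)=-\frac{1}{\omega_{n-1}}\,\frac{x-p}{|x-p|^n}+v(x).
\]
Here $\omega_{n-1}=\Vol(S^{n-1})$, vectors act by Clifford multiplication, and $v$ is smooth near $p$.

\begin{definition}[\cite{AHM}]
The \emph{mass endomorphism} at $p$ is $\alpha(p):=v(p)\in\End(\Sigma_pM)$.
\end{definition}

It is self-adjoint, and another choice of metric multiplies it by a positive number. So its zero set depends only on the conformal class and the spin structure.

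\subsection{Kleinian manifolds}

A conformally flat manifold is called \emph{Kleinian} if the developing map from its universal cover to $S^n$ is injective. Then $M=\Omega/\Gamma$ for a simply connected domain $\Omega\subset S^n$. The holonomy group $\Gamma\cong\pi_1(M)$ is a discrete group of orientation preserving M\"obius transformations, which acts freely and properly discontinuously on $\Omega$. As $M$ is compact, the limit set of $\Gamma$ is
\[
\Lambda=\partial\Omega .
\]

Hyperbolic manifolds are Kleinian, with $\Omega$ a round ball. A second large family is given by the following theorem of Schoen and Yau \cite{SY} (see also \cite{CL}) and of Nayatani \cite{Nayatani}.

\begin{theorem}\label{thm.SYN}
A closed conformally flat manifold with positive Yamabe invariant is Kleinian. Its limit set has measure zero, and $\Omega=S^n\setminus\Lambda$. There is an $s<(n-2)/2$ such that
\[
\sum_{\gamma\in\Gamma}|\gamma'(x)|^s<\infty\qquad\text{for }x\in\Omega,
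\]
where $|\gamma'|$ is the conformal factor of $\gamma$ in the round metric.
\end{theorem}

For these manifolds the Dirac operator is invertible by the Schr\"odinger--Lichnerowicz formula.

\subsection{Main result}

\begin{theorem}\label{main}
Let $(M,g)$ be a closed conformally flat spin manifold of dimension $n\geq3$. Assume one of the following.
\begin{enumerate}
\item[(a)] The Yamabe invariant of $[g]$ is positive.
\item[(b)] $M$ is Kleinian, the Dirac operator is invertible, and $\Lambda$ lies in a round $(n-1)$-sphere.
\end{enumerate}
If $\Lambda$ is not contained in a round circle, then the mass endomorphism is non-zero on a dense open subset of $M$.
\end{theorem}

The theorem is deduced from Proposition~\ref{prop.access} and Theorems~\ref{thm.edge} and~\ref{thm.simple}. It has the following special cases.

\begin{corollary}\label{cor.cases}
The mass endomorphism is non-zero on a dense open set in each of these situations.
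\begin{enumerate}
\item[(i)] $M$ has invertible Dirac operator and is hyperbolic, or is covered by $\mathbb H^k\times S^{n-k}$ with $3\leq k\leq n-2$.
\item[(ii)] $M$ is conformally flat with positive Yamabe invariant, and $\pi_1(M)$ is neither virtually free nor virtually the fundamental group of a closed surface.
\end{enumerate}
\end{corollary}

Here finite groups count as virtually free. The exception in Theorem~\ref{main} is necessary. Call $\Gamma$ \emph{Fuchsian} if it is conjugate to a subgroup of $\SO_0(1,2)\subset\SO_0(1,n+1)$ whose non-trivial elements are hyperbolic.

\begin{theorem}\label{thm.fuchs}
Let $M$ be a closed conformally flat spin manifold with positive Yamabe invariant. If $\Gamma$ is Fuchsian, then $\alpha\equiv0$. If $n=3$ and $\pi_1(M)$ is torsion-free, then the converse holds as well.
\end{theorem}

Fuchsian holonomy with positive Yamabe invariant occurs on $S^n$ and on the connected sums of copies of $S^1\times S^{n-1}$. For $n\geq5$ it also occurs on the product of a closed oriented hyperbolic surface with $S^{n-2}$. Thus both kinds of groups excluded in Corollary~\ref{cor.cases}~(ii) have to be excluded.

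\subsection{The relation to the ADM mass}

Case (a) is the setting in which Schoen and Yau \cite{SY} proved the positive mass theorem for conformally flat manifolds. There the regular part of the Green's function of the conformal Laplacian is a Poincar\'e series over $\Gamma\setminus\{1\}$, compare \cite{HJ}. All its terms are positive, so it vanishes only if $\Gamma$ is trivial.

In case (a) the mass endomorphism is a Poincar\'e series too, but its terms are matrices which may cancel. In case (b) the series need not converge. Our substitute for positivity is that each term, continued into hyperbolic space, is singular along its own ellipsoid.

\subsection{Conclusions of non-zero mass}

As in \cite{ADHH}, let $\lambda_1(\tilde g)$ be a Dirac eigenvalue of $\tilde g$ of least absolute value, and put
\[
\lambda^+_{\min}(M,[g]):=\inf_{\tilde g\in[g]}|\lambda_1(\tilde g)|\,\Vol(M,\tilde g)^{1/n}.
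\]
One always has $\lambda^+_{\min}(M,[g])\leq\frac n2\omega_n^{1/n}$, the value of the round sphere \cite{AGHM}. By \cite{AHM} the inequality is strict if $g$ is conformally flat, the Dirac operator is invertible, and $\alpha(p)\neq0$ for some $p$. By \cite{Ammann} strict inequality implies the existence of a minimizer. Hence we obtain the following.

\begin{corollary}\label{cor.strict}
For the manifolds of Theorem~\ref{main} whose limit set does not lie in a circle,
\[
\lambda^+_{\min}(M,[g])<\frac n2\,\omega_n^{1/n}.
\]
There is a spinor $\psi$ with $\|\psi\|_{L^{2n/(n-1)}}=1$ which solves
\[
D^g\psi=\lambda|\psi|^{2/(n-1)}\psi,\qquad|\lambda|=\lambda^+_{\min}(M,[g]),
\]
and the generalized metric $|\psi|^{4/(n-1)}g$ attains the infimum.
\end{corollary}

If $n\not\equiv3\bmod4$, the Dirac spectrum is symmetric and $\lambda$ can be taken positive. For certain conformal classes which are not conformally flat, the strict inequality was obtained by other methods in \cite{IX,SX,WX}.

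\subsection{Further remarks}

We do not treat all conformally flat manifolds. Theorem~\ref{thm.edge} is a criterion for every Kleinian manifold with invertible Dirac operator, but we verify it only in the cases (a) and (b). When $\Lambda$ lies in a circle, we decide whether $\alpha$ vanishes only in the situations of Theorem~\ref{thm.fuchs}. We make no claim about the strict inequality when $\alpha\equiv0$.

Several tools in the proof are classical. The integrals in Lemma~\ref{lem.terms} go back to M.~Riesz \cite{Riesz}. Replacing an ellipsoid by a source on a focal set is familiar from Newtonian potential theory \cite{KL}. Adding dimensions to obtain harmonic functions is Weinstein's device \cite{Weinstein}. Writing a product of two kernels as an integral over a geodesic is common in conformal field theory, see for instance \cite{HKPS}. The algebraic input is a theorem of Prasad and Rapinchuk \cite{PR}.

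\subsection{Overview of the paper}

Section~\ref{sec.prelim} attaches an ellipsoid to each element of $\Gamma$ and describes the Green's function on $\Omega$. In Section~\ref{sec.proof} we derive Theorem~\ref{main} from the results of the next two sections. Section~\ref{sec.edge} shows that one suitable element of $\Gamma$ prevents $\alpha$ from vanishing. Section~\ref{sec.simple} produces such an element. Theorem~\ref{thm.fuchs} is proved in Section~\ref{sec.fuchs}.

\section{Notations and preliminaries}\label{sec.prelim}

\subsection{The light cone}

On $\LL:=\R\oplus\R^n\oplus\R$ we write $X=(X_+,x,X_-)$ and use the Lorentzian form
\[
b(X,Y):=X_+Y_-+X_-Y_+-2\langle x,y\rangle .
\]
Let $\cC:=\{Y\mid b(Y,Y)\geq0,\ Y_++Y_->0\}$ and $\BB:=\cC/\R_+$. We identify $\BB$ with the closed ball $\cC\cap\{Y_++Y_-=1\}$. Its interior is the Klein model of $\mathbb H^{n+1}$. Its boundary is $S^n=\R^n\cup\{\infty\}$, where $x\in\R^n$ is represented by the null vector $X_x:=(1,x,|x|^2)$.

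The orientation preserving M\"obius group acts on $\LL$ as $\SO_0(1,n+1)$. With $|\gamma'|$ now denoting the Euclidean conformal factor, we have
\begin{equation}\label{eq.cone}
b\bigl(X_x,(1,y,|y|^2+t^2)\bigr)=|x-y|^2+t^2,\qquad
\gamma X_x=|\gamma'(x)|^{-1}X_{\gamma x}.
\end{equation}
For compact $A\subset S^n$ let $K(A)\subset\BB$ be the union of all closed segments with both endpoints in $A$. This is a compact set with $K(A)\cap S^n=A$.

For a M\"obius transformation $\gamma\neq1$ let $c_\gamma$ be the least eigenvalue of $\frac12(\gamma+\gamma^{-1})$ on $\LL$, and put
\[
Q_\gamma(X):=b(X,\gamma X)-c_\gamma\,b(X,X).
\]
Then $Q_{\gamma^{-1}}=Q_\gamma$ and $Q_\gamma(X_x)=|x-\gamma x|^2/|\gamma'(x)|$. On null vectors $Q_\gamma$ is non-negative, and it vanishes exactly over the fixed points of $\gamma$.

\begin{lemma}\label{lem.Q}
There are linearly independent vectors $A_0,\dots,A_{d-1}\in\LL$, with $1\leq d\leq n$, such that
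\[
Q_\gamma(X)=b(X,A_0)^2-\sum_{i=1}^{d-1}b(X,A_i)^2 .
\]
They can be chosen so that $A(\eta):=A_0+\sum_i\eta_iA_i$ lies in $\cC$ for $|\eta|\leq1$, and $b(X,A(\eta))>0$ for all null $X\in\cC$ not lying over a fixed point. If $d=n$, then $\gamma$ acts on the plane $\ker Q_\gamma$ as a rotation.
\end{lemma}

\begin{proof}
Write $c=c_\gamma$. Up to conjugation there are three cases. If $\gamma x=e^\ell Rx$ with $\ell>0$ and $R\in\SO(n)$, then
\[
Q_\gamma=2(\cosh\ell-c)X_+X_--2\langle x,(R-c)x\rangle .
\]
If $\gamma x=Rx+v$ with $Rv=v\neq0$, then
\[
Q_\gamma=|v|^2X_+^2+2(1-c)X_+X_--2\langle x,(R-c)x\rangle .
\]
If $\gamma=R\in\SO(n+1)$, then in coordinates with $b(X,X)=X_0^2-|X'|^2$,
\[
Q_\gamma=(1-c)X_0^2-\langle X',(R-c)X'\rangle .
\]
In each case $c$ is the least eigenvalue of the symmetric part of $R$, so $Q_\gamma$ has exactly one positive square. If $c=1$, the rank $d$ is at most $2$. If $c<1$, the kernel of $Q_\gamma$ is a non-trivial sum of planes on which $R$ rotates by the angle $\arccos c$. This gives $d\leq n$ and the last assertion.

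The set of non-fixed points is connected and dense in $S^n$, and $Q_\gamma>0$ over it. After changing the sign of $A_0$ we therefore have
\[
b(X,A_0)>\Bigl(\sum_{i\geq1}b(X,A_i)^2\Bigr)^{1/2}
\]
over this set. So $b(X,A(\eta))>0$ there. By density $b(X,A(\eta))\geq0$ for all null $X\in\cC$, which means $A(\eta)\in\cC$.
\end{proof}

Let $Z_\gamma\subset\BB$ be the image of $\{A(\eta)\mid|\eta|\leq1\}$. It is a solid ellipsoid of dimension $d-1$. It spans the subspace $V_\gamma:=(\ker Q_\gamma)^\perp$, which has codimension at least $2$, and it meets $S^n$ only in fixed points of $\gamma$.

If $d=n$, we call its boundary $E_\gamma$ the \emph{edge} of $\gamma$. The edge is a connected real-analytic manifold of dimension $n-2$. It is the quadric in $V_\gamma$ dual to $Q_\gamma$, so it determines $Q_\gamma$ up to a factor.

\subsection{The Green's function on the universal cover}

Let $M=\Omega/\Gamma$ be Kleinian with invertible Dirac operator and $\Lambda\neq\emptyset$. Choose coordinates with $\infty\in\Lambda$. Then $\Omega\subset\R^n$, and the lift of $g$ is $u^2$ times the Euclidean metric.

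As $\Omega$ is simply connected, the lifted spinor bundle is $\Omega\times\Sigma_n$. An element $\gamma\in\Gamma$ acts on it by a lift $\sigma_\gamma(y)\in\mathrm{Spin}(n)$ of the rotation $d\gamma_y/|\gamma'(y)|$. Put
\[
J_\gamma:=|\gamma'|^{(n-1)/2}\sigma_\gamma .
\]
By conformal covariance, $\psi\mapsto J_\gamma^*\,(\psi\circ\gamma)$ preserves Euclidean harmonic spinors.

We lift the Green's function of $D^g$ and multiply it by $(u(x)u(y))^{(n-1)/2}$. The result is an $\End(\Sigma_n)$-valued kernel $\cG$ on $\Omega\times\Omega$ with
\[
\cG(x,y)^*=\cG(y,x),\qquad\cG(x,y)=\cG(x,\gamma y)J_\gamma(y).
\]
It is a fundamental solution of the Euclidean Dirac operator near the diagonal. Its singular part along the graph $\{x=\gamma y\}$ is therefore
\[
G_\gamma(x,y):=-\frac1{\omega_{n-1}}\,\frac{x-\gamma y}{|x-\gamma y|^n}\cdot J_\gamma(y).
\]

The square of the Euclidean Dirac operator is the Laplacian. Hence the matrix entries of $\cG$ and $G_\gamma$ are harmonic in each variable away from these graphs. Near the graph of $\gamma$ the entries of $\cG-G_\gamma$ are harmonic in each variable as distributions, so they are real-analytic. In these terms
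\[
\alpha(x)=(\cG-G_1)(x,x).
\]
In particular $\alpha$ is real-analytic on $\Omega$. Either it vanishes identically, or it is non-zero on a dense open set.

\begin{lemma}\label{lem.N}
For $\gamma\neq1$ there is a matrix-valued polynomial $N_\gamma$ of degree at most $2$ with
\[
G_\gamma(x,x)=-\frac{N_\gamma(x)}{\omega_{n-1}\,Q_\gamma(X_x)^{n/2}} .
\]
If $\gamma$ commutes with all rotations $\rho_\varphi$ of a plane $\Pi\subset\R^n$, then the quadratic part of $N_\gamma$ restricted to $\Pi$ is $|x|^2$ times a constant matrix.
\end{lemma}

\begin{proof}
The formula holds with $N_\gamma(x)=|\gamma'(x)|^{-1/2}(x-\gamma x)\cdot\sigma_\gamma(x)$. This is affine in $x$ if $\gamma$ fixes $\infty$.

Otherwise $\gamma x=p'+r^2S(x-p)/|x-p|^2$, where $S$ is orthogonal and reverses orientation. Then $\sigma_\gamma(x)=C\,(x-p)/|x-p|$ for a constant odd Clifford element $C$ with $Sv=-CvC^{-1}$. Thus
\[
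N_\gamma(x)=r^{-1}(x-p')\,C\,(x-p)-rC .
\]

For the last claim let $e_1,e_2$ be an orthonormal basis of $\Pi$ and $\tilde\rho_\varphi=\cos\frac\varphi2+\sin\frac\varphi2\,e_1e_2$. Then
\[
N_\gamma(\rho_\varphi x)=\tilde\rho_\varphi\,N_\gamma(x)\,\tilde\rho_\varphi^{-1}.
\]
This holds for $x\in\Omega$ and small $\varphi$ by continuity of the lift, and then in general by analyticity. The right side contains only the frequencies $0,\pm1$ in $\varphi$. A quadratic form evaluated at $\rho_\varphi e_1$ contains only the frequencies $0,\pm2$. So the quadratic part of $N_\gamma$ is constant on the unit circle of $\Pi$.
\end{proof}

\subsection{Simple elements}

Let $\gamma_0\in\Gamma$ be loxodromic. In \emph{adapted coordinates} it is $x\mapsto e^\ell Rx$ with $\ell>0$, and its fixed points $0,\infty$ belong to $\Lambda$. Its lift is a constant $\tilde R\in\mathrm{Spin}(n)$, and the lift of $\gamma_0^{-1}$ is $\tilde R^{-1}$. Hence
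\begin{equation}\label{eq.pair}
N_{\gamma_0}(x)+N_{\gamma_0^{-1}}(x)
=e^{\ell/2}\bigl(x\tilde R^{-1}-\tilde Rx\bigr)+e^{-\ell/2}\bigl(x\tilde R-\tilde R^{-1}x\bigr).
\end{equation}

\begin{definition}
We call $\gamma_0$ \emph{simple} if the following hold.
\begin{enumerate}
\item[(S1)] The least eigenvalue of $\frac12(R+R^{-1})$ has a $2$-dimensional eigenspace $\Pi$.
\item[(S2)] The expression \eqref{eq.pair} is not identically zero.
\item[(S3)] The only $\gamma\in\Gamma\setminus\{1\}$ for which $Q_\gamma$ is proportional to $Q_{\gamma_0}$ on null vectors are $\gamma_0^{\pm1}$.
\end{enumerate}
By (S1) we have $\ker Q_{\gamma_0}=\Pi$, so $\gamma_0$ has an edge. The edge is called \emph{accessible} if it meets the connected component of $\BB\setminus K(\Lambda)$ which contains $\Omega$.
\end{definition}

Condition (S2) does not depend on the sign of $\tilde R$. Finally, $W\subset\LL$ denotes the span of the null vectors over $\Lambda$. It is $\Gamma$-invariant.

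\section{Finding an accessible edge}\label{sec.proof}

In this section we establish the following Proposition and then prove Theorem~\ref{main}.

\begin{proposition}\label{prop.access}
The edge of a simple element is accessible if $M$ has positive Yamabe invariant. It is also accessible if $W\neq\LL$ and $\Pi\subset W$.
\end{proposition}

\begin{proof}
Let $E$ be the edge. Assume first that the Yamabe invariant is positive.

\textbf{Step 1.} \emph{The Hausdorff dimension of $\Lambda\times\Lambda$ is less than $n-2$.}
We use the round metric. Let $A\subset\Omega$ be compact with $\Gamma A=\Omega$, fix $x_0\in A$, and put $r_\gamma:=|\gamma'(x_0)|$. On a compact neighborhood of $A$ in $\Omega$, the quotient $|\gamma'|/r_\gamma$ is bounded above and below independently of $\gamma$. Hence $\gamma A$ has volume at most $Cr_\gamma^n$ and distance at least $r_\gamma/C$ from $\Lambda$.

By Theorem~\ref{thm.SYN} the $\varepsilon$-neighborhood of $\Lambda$ therefore has volume at most
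\[
C\sum_{r_\gamma\leq C\varepsilon}r_\gamma^n\leq C'\varepsilon^{n-s}.
\]
So $\Lambda$ is covered by $O(\varepsilon^{-s})$ balls of radius $\varepsilon$, and $\dim(\Lambda\times\Lambda)\leq2s<n-2$.

\textbf{Step 2.} \emph{The edge is accessible.}
The closed set $K(\Lambda)$ is a Lipschitz image of $\Lambda\times\Lambda\times[0,1]$. It has dimension less than $n-1$, so it does not separate the $(n+1)$-dimensional ball $\BB$. It remains to see that $E\not\subset K(\Lambda)$.

Let $P\in E$ lie on a segment $[a,a']$ with $a\neq a'$. The affine hull of $E$ is the common zero set of two affine functions. If one of them, say $l$, does not vanish at both $a$ and $a'$, then $l(a)\neq l(a')$ and
\[
P=\frac{l(a')\,a-l(a)\,a'}{l(a')-l(a)} .
\]
Otherwise $a$ and $a'$ lie in the affine hull, and $P=a+t(a'-a)$, where $t$ solves a quadratic equation with non-zero leading coefficient. The roots are smooth functions of $(a,a')$ where the discriminant is positive. Where it vanishes, the root is given by a rational function.

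Thus, apart from the two fixed points, $E\cap K(\Lambda)$ is covered by countably many Lipschitz images of subsets of $\Lambda\times\Lambda$. By Step~1 it has dimension less than $n-2=\dim E$.

\smallskip
Now assume $W\neq\LL$ and $\Pi\subset W$. The set $K(\Lambda)$ lies in the slice $\BB_W$ of $\BB$ cut out by $W$. The edge spans $\Pi^\perp\supset W^\perp$, so it is not contained in $\BB_W$.

If $W$ has codimension at least $2$, then $\BB\setminus\BB_W$ is connected and we are done. If $W$ is a hyperplane, the reflection in $W$ commutes with $\gamma_0$ and so preserves $E$. Hence $E$ meets both components of $\BB\setminus\BB_W$, and $\Omega$ meets at least one of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In both cases $M$ is Kleinian with invertible Dirac operator, and in case (b) we have $W\neq\LL$. By Theorem~\ref{thm.simple} below, $\Gamma$ contains a simple element with $\Pi\subset W$. Its edge is accessible by Proposition~\ref{prop.access}. So $\alpha\not\equiv0$ by Theorem~\ref{thm.edge} below. Real-analyticity of $\alpha$ finishes the proof.
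\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.cases}]
In (i) the limit set is a round $S^{n-1}$ or $S^{k-1}$, so case (b) applies.

For (ii) suppose that $\Lambda$ lies in a circle. If $\Lambda$ has no point or two points, then $\Gamma$ is finite or virtually cyclic. If it has one point, then $M$ is conformal to a flat manifold, which is excluded. Otherwise the circle is invariant and $\Gamma\subset\OO(1,2)\times\OO(n-1)$. By Selberg's lemma $\Gamma$ has a torsion-free subgroup of finite index. This subgroup acts freely and properly discontinuously on $\mathbb H^2$, so it is free or the group of a closed surface.
\end{proof}

\section{Accessible edges and non-zero mass endomorphism}\label{sec.edge}

This section is devoted to the following Theorem.

\begin{theorem}\label{thm.edge}
Let $M=\Omega/\Gamma$ be a closed Kleinian spin manifold with invertible Dirac operator. If $\Gamma$ contains a simple element with accessible edge, then $\alpha\not\equiv0$.
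\end{theorem}

We will write a matrix entry of $\alpha$ as the boundary value of a potential. If the entry vanishes, then so does the potential. On the other hand the potential must be singular along the edge.

\subsection{Sources and potentials}

We identify a function $f$ on a subset of $\R^n$ with the function on null vectors which is homogeneous of degree $2-n$ and takes the value $f(x)$ at $X_x$.

A \emph{source} on a compact set $Z\subset\BB$ is a functional
\[
T(k)=\sum_{|\beta|\leq2}\int\partial^\beta k\,d\mu_\beta ,
\]
where the $\mu_\beta$ are finite signed measures with compact support in the cone over $Z$. Its \emph{boundary function} is
\[
f_T(X):=T\bigl(b(X,\cdot)^{2-n}\bigr),
\]
defined for null $X\in\cC$ over $S^n\setminus Z$. These notions do not depend on the choice of coordinates.

Now choose coordinates with $\infty\notin Z$. The map
\[
\pi:\R^n\times\R^{n-2}\to\BB\setminus\{\infty\},\qquad\pi(x,w):=[1,x,|x|^2+|w|^2],
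\]
is the quotient by the action of $\OO(n-2)$ on $w$. For $Y=Y_+(1,y,|y|^2+t^2)\in\cC$ put
\[
k_{x,w}(Y):=Y_+^{2-n}\int_{S^{n-3}}\bigl(|x-y|^2+|w-t\theta|^2\bigr)^{2-n}\,d\theta ,
\]
where $d\theta$ is the invariant probability measure.

The integrand is a multiple of the Newton kernel of $\R^{2n-2}$, and the integral is even in $t$. So $k_{x,w}(Y)$ is real-analytic in $(x,w,Y)$, up to the boundary of $\cC$, as long as $[Y]\neq\pi(x,w)$. It is harmonic in $(x,w)$. The \emph{potential}
\[
\Phi_T(x,w):=T(k_{x,w})
\]
is therefore an $\OO(n-2)$-invariant harmonic function on $\R^{2n-2}\setminus\pi^{-1}(Z)$. By \eqref{eq.cone} it satisfies $\Phi_T(x,0)=f_T(x)$.

\begin{lemma}\label{lem.unique}
Assume that $f_T$ vanishes on an open set $U\subset S^n\setminus Z$. Let $O\subset\BB\setminus(Z\cup\{\infty\})$ be connected and relatively open, with $O\cap U\neq\emptyset$. Then $\Phi_T=0$ on $\pi^{-1}(O)$.
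\end{lemma}

\begin{proof}
Near a point $(x,0)$ with $x\in O\cap U$, invariance gives an expansion $\Phi_T=\sum_ja_j(x)|w|^{2j}$ with $a_0=0$. Harmonicity means
\[
\sum_i\partial_i^2a_j+(2j+2)(2j+n-2)\,a_{j+1}=0,
\]
so all $a_j$ vanish. The set of points of $O$ over which $\Phi_T$ vanishes to infinite order is thus non-empty. It is closed, and by analyticity it is open.
\end{proof}

\subsection{Sources for the Green's function}

Let $\gamma_0$ be simple. We use coordinates adapted to $\gamma_0$. By (S2) we can fix a real linear functional $l$ on $\End(\Sigma_n)$ which does not annihilate \eqref{eq.pair}. For $\gamma\neq1$ put $f_\gamma(x):=l(G_\gamma(x,x))$.

\begin{lemma}\label{lem.terms}
The function $f_\gamma$ is the boundary function of a source on $Z_\gamma$. If $\ker Q_\gamma=\Pi$, it is the boundary function of a source on $E_\gamma$ of the form
\begin{equation}\label{eq.edgesource}
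T(k)=\int_{S^{n-2}}dk_{A(\eta)}\bigl(BA(\eta)\bigr)\,d\eta,\qquad B\in\End(\LL).
\end{equation}
\end{lemma}

\begin{proof}
For $\xi=(\xi_0,\xi')\in\R\times\R^{d-1}$ with $\xi_0>|\xi'|$ we have
\begin{align}
\int_{|\eta|\leq1}\frac{(1-|\eta|^2)^{(n-d)/2}}{(\xi_0+\langle\xi',\eta\rangle)^{n}}\,d\eta
&=C\,(\xi_0^2-|\xi'|^2)^{-n/2},\label{eq.R1}\\
\int_{|\eta|=1}\frac{d\eta}{(\xi_0+\langle\xi',\eta\rangle)^{n-2}}
&=C'\,(\xi_0^2-|\xi'|^2)^{1-n/2}\qquad\text{if }d=n,\label{eq.R2}
\end{align}
with positive constants. Indeed, the left sides are integrals of scale invariant densities over cross-sections of the solid light cone in $\R^{1,d-1}$ and of its boundary. So they are Lorentz invariant in $\xi$, and it suffices to consider $\xi'=0$. We apply these formulas with $\xi_i=b(X,A_i)$.

By Lemma~\ref{lem.N} we have $f_\gamma=q\,Q_\gamma^{-n/2}$ on null vectors, for a quadratic form $q$ on $\LL$. There is a second order operator in $Y$ with constant coefficients which maps $b(X,Y)^{2-n}$ to $q(X)\,b(X,Y)^{-n}$. Together with \eqref{eq.R1} this gives the first assertion.

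Assume $\ker Q_\gamma=\Pi$. By Lemma~\ref{lem.Q} the element $\gamma$ rotates $\Pi$, so it commutes with all rotations of $\Pi$. By Lemma~\ref{lem.N}, $q|_\Pi$ is a multiple of $|x|^2$. Adding a multiple of $b(X,X)$ to $q$ does not change $f_\gamma$, and in this way we achieve $q|_\Pi=0$.

Then $q=\sum_ib(\cdot,A_i)\,l_i$ with linear forms $l_i$. Hence $q(X)=d(Q_\gamma)_X(B_1X)$ for some $B_1\in\End(\LL)$, and
\[
q\,Q_\gamma^{-n/2}=\frac{2}{2-n}\,d\bigl(Q_\gamma^{1-n/2}\bigr)_X(B_1X).
\]
We insert \eqref{eq.R2} and use $b(B_1X,Y)=b(X,B_1^*Y)$. This gives \eqref{eq.edgesource}, with $B$ a multiple of the adjoint $B_1^*$.
\end{proof}

The rest of the Green's function has its source close to $K(\Lambda)$. No convergence of a Poincar\'e series is needed here.

\begin{lemma}\label{lem.rest}
Let $\cN\subset S^n$ be an open neighborhood of $\Lambda$. For every sufficiently large finite set $F\subset\Gamma\setminus\{1\}$, the function
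\[
l(\alpha)-\sum_{\gamma\in F}f_\gamma
\]
agrees on $\Omega\setminus\overline\cN$ with the boundary function of a source on $K(\overline\cN)$.
\end{lemma}

\begin{proof}
Choose $\chi\in C_c^\infty(\Omega)$ equal to $1$ on the compact set $\Omega\setminus\cN$. Let $F$ contain the finitely many $\gamma\neq1$ with $\gamma(\supp\chi)\cap\supp\chi\neq\emptyset$. Then
\[
h:=l\Bigl(\cG-G_1-\sum_{\gamma\in F}G_\gamma\Bigr)
\]
is smooth, and harmonic in each variable, near $\supp\chi\times\supp\chi$.

Applying the Newton potential of $\R^n$ in both variables gives
\[
\chi(x)\chi(y)h(x,y)=\iint|x-a|^{2-n}\,|y-a'|^{2-n}\,\nu(a,a')\,da\,da',
\]
where $\nu$ is a constant multiple of $\Delta_a\Delta_{a'}\bigl(\chi(a)\chi(a')h(a,a')\bigr)$. The function $\nu$ is smooth, with compact support in $(\supp d\chi)^2\subset\overline\cN\times\overline\cN$.

Put $y=x$ and $m:=(n-2)/2>0$. The beta integral and \eqref{eq.cone} yield
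\[
|x-a|^{2-n}|x-a'|^{2-n}
=C\int_0^1b\bigl(X_x,\,tX_a+(1-t)X_{a'}\bigr)^{2-n}\,\bigl(t(1-t)\bigr)^{m-1}\,dt .
\]
The vectors $tX_a+(1-t)X_{a'}$ lie over $K(\overline\cN)$. So on $\Omega\setminus\overline\cN$ the function $h(x,x)$ is the boundary function of a finite measure over $K(\overline\cN)$.
\end{proof}

\subsection{Edges are not removable}

\begin{lemma}\label{lem.remove}
Let $T$ be a source of the form \eqref{eq.edgesource} on an edge $E$, and choose coordinates with $\infty\notin E$. Assume that $\Phi_T$ extends to a harmonic function near $\pi^{-1}(P)$, for some $P\in E\setminus S^n$. Then $f_T=0$.
\end{lemma}

\begin{proof}
We identify functions which are homogeneous of degree $2-n$ with their restrictions to the hyperplane $Y_+=1$. In this hyperplane $E$ is a compact connected real-analytic submanifold, and
\[
T(k)=\int_E(\xi k+\kappa k)\,d\mu .
\]
Here $\xi$ is a real-analytic vector field along $E$, $\kappa$ is a real-analytic function, and $\mu$ is a positive real-analytic density.

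Let $\zeta$ be a cut-off function which equals $1$ near $P$ and has support in the interior of $\BB$. For a test function $\phi$ on $\R^{2n-2}$, let $\bar\phi$ be its mean over the fibers of $\pi$. Then
\[
\hat T(\phi):=T(\zeta\bar\phi)
\]
is a compactly supported distribution of order at most $1$. Its support lies in the null set $\pi^{-1}(E)$.

The Newton potential of $\hat T$ is locally integrable, because the Newton kernel and its gradient are. Near $\pi^{-1}(P)$ and off $\pi^{-1}(E)$, it differs from a constant multiple of $\Phi_T$ by a function which is harmonic near $\pi^{-1}(P)$. By assumption it therefore agrees almost everywhere with a harmonic function near $\pi^{-1}(P)$. So $\hat T=0$ there. This means that $T(k)=0$ for all $k$ supported near $P$.

Testing with functions which vanish on $E$ shows that $\xi$ is tangent to $E$ near $P$. By analyticity it is tangent everywhere. Integration by parts then gives $\kappa=\operatorname{div}_\mu\xi$ near $P$, and again by analyticity on all of $E$. Thus $T(k)=0$ for all $k$.
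\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.edge}]
Suppose that $\alpha\equiv0$. Let $\gamma_0$ be simple with accessible edge $E$.

\textbf{Step 1.} \emph{We write $l(\alpha)$ as a boundary function.}
Join $\Omega$ to $E$ by a path in $\BB\setminus K(\Lambda)$. Let $O$ be a connected open neighborhood of this path in $\BB$, with $\overline O\cap K(\Lambda)=\emptyset$, and put $U:=O\cap\Omega$. By compactness there is an open neighborhood $\cN$ of $\Lambda$ with $K(\overline\cN)\cap\overline O=\emptyset$. Choose $F\ni\gamma_0^{\pm1}$ as in Lemma~\ref{lem.rest}.

For $\gamma\in F$ let $Z'_\gamma:=E_\gamma$ if $\ker Q_\gamma=\Pi$, and $Z'_\gamma:=Z_\gamma$ otherwise. By Lemmas~\ref{lem.terms} and~\ref{lem.rest},
\[
0=l(\alpha)=f_{T_0}+f_{T_1}\qquad\text{on }U.
\]
Here $T_0$ is a source on $E$ of the form \eqref{eq.edgesource}, with
\[
f_{T_0}=f_{\gamma_0}+f_{\gamma_0^{-1}}\not\equiv0,
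\]
and $T_1$ is a source on
\[
Z_1:=K(\overline\cN)\cup\bigcup_{\gamma\in F\setminus\{\gamma_0^{\pm1}\}}Z'_\gamma .
\]

\textbf{Step 2.} \emph{There is a point $P\in E\cap O$ outside $Z_1\cup S^n$.}
Let $\gamma\in F\setminus\{\gamma_0^{\pm1}\}$. If $\ker Q_\gamma\neq\Pi$, then $V_\gamma$ does not contain the $n$-dimensional span $\Pi^\perp$ of $E$. If $\ker Q_\gamma=\Pi$, then $E_\gamma$ is a quadric in $\Pi^\perp$, and it differs from $E$ by (S3). In both cases $Z'_\gamma\cap E$ lies in a proper real-analytic subset of $E$, so it is nowhere dense in $E$.

The set $E\cap S^n$ has at most two points, and $K(\overline\cN)$ misses $O$. Since $E\cap O$ is non-empty and open in $E$, the claim follows.

\textbf{Step 3.} \emph{Conclusion.}
The group $\Gamma$ acts freely on $\Omega$, so $E\cup Z_1$ is disjoint from $U$. We pass to coordinates with $\infty\in U$ and form the potentials.

The set $O':=O\setminus(E\cup Z_1\cup\{\infty\})$ is obtained from $O$ by removing finitely many closed subsets of affine subspaces of codimension at least $2$. So it is connected, and it meets $U$. Lemma~\ref{lem.unique} gives
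\[
\Phi_{T_0}=-\Phi_{T_1}\qquad\text{on }\pi^{-1}(O').
\]
The right side is harmonic near $\pi^{-1}(P)$. By Lemma~\ref{lem.remove} we get $f_{T_0}=0$, which contradicts Step~1.
\end{proof}

\section{Existence of simple elements}\label{sec.simple}

Here we prove the remaining ingredient of Theorem~\ref{main}.

\begin{theorem}\label{thm.simple}
If the limit set of a discrete group $\Gamma\subset\SO_0(1,n+1)$ is not contained in a round circle, then $\Gamma$ contains a simple element with $\Pi\subset W$.
\end{theorem}

We use two known facts.
\begin{itemize}
\item The Zariski closure of a non-elementary discrete subgroup of $\OO(1,k)$ contains $\SO_0(1,k)$, unless the limit set lies in a proper subsphere \cite[Section~4.4]{CG}.
\item Every Zariski dense subgroup of the real points of a connected real semisimple algebraic group contains an element which generates a Zariski dense subgroup of a maximal torus \cite[Theorem~2]{PR}.
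\end{itemize}

\begin{proof}
\textbf{Step 1.} \emph{There is an element $\tau\in\Gamma$, in adapted coordinates $\tau x=e^\ell Rx$ with $\ell>0$, with the following property. The powers of $R$ are dense in a torus $\TT\subset\SO(n)$ which contains all rotations $\rho_\varphi$ of a plane $\Pi\subset W\cap\R^n$.}

The space $W$ is Lorentzian of dimension $k+1\geq4$, and $\Gamma\subset\OO(W)\times\OO(W^\perp)$ with compact second factor. Let $\mathfrak h$ be the Lie algebra of the Zariski closure of $\Gamma$. By the first fact $\mathfrak h$ projects onto the simple non-compact algebra $\mathfrak{so}(W)$.

The intersection $\mathfrak h\cap\mathfrak{so}(W)$ is an ideal of $\mathfrak{so}(W)$. It is non-zero, since otherwise $\mathfrak h$ would embed into the compact algebra $\mathfrak{so}(W^\perp)$. Hence $\mathfrak h=\mathfrak{so}(W)\oplus\mathfrak c$ with $\mathfrak c\subset\mathfrak{so}(W^\perp)$.

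The commutator subgroup of a suitable finite index subgroup of $\Gamma$ is therefore Zariski dense in a connected semisimple group $\SO(W)\times C$, with $C$ compact. By the second fact it contains an element $\tau$ which generates a Zariski dense subgroup of a maximal torus. This element is semisimple of infinite order, and $\Gamma$ is discrete, so $\tau$ is loxodromic.

In adapted coordinates the maximal torus is the product of $\SO(1,1)$ and a compact torus $\TT$, and the powers of $R$ are dense in $\TT$. The torus $\TT$ contains a maximal torus of $\SO(W\cap\R^n)=\SO(k-1)$. As $k-1\geq2$, Step~1 follows.

\textbf{Step 2.} \emph{Conditions (S1) and (S2).}
Let $e_1,e_2$ be an orthonormal basis of $\Pi$, and let $e_3\perp\Pi$ be a unit vector. For the lifts $\tilde R_0=\pm(1+e_1e_2)/\sqrt2$ of $\rho_{\pi/2}$ we have
\[
e_3\tilde R_0^{-1}-\tilde R_0e_3=\mp\sqrt2\,e_3e_1e_2\neq0 .
\]
Let $\mathcal O$ be a small open neighborhood of $\rho_{\pi/2}$ in $\TT$, let $j_0$ be large, and put
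\[
\mathcal J:=\{j\geq j_0\mid R^j\in\mathcal O\}.
\]
For $j\in\mathcal J$ the element $\tau^j$ satisfies (S1) with the plane $\Pi$. By \eqref{eq.pair} it also satisfies (S2).

The sequence $(R^j)$ is equidistributed in $\TT$, so $\mathcal J$ has positive lower density. Equidistribution also has the following consequence.
\begin{itemize}
\item[($*$)] If $\Psi\not\equiv0$ is real-analytic on $\TT$, then the upper density of the set $\{j\mid|\Psi(R^j)|\leq\varepsilon\}$ tends to $0$ as $\varepsilon\to0$.
\end{itemize}

\textbf{Step 3.} \emph{A reformulation of (S3).}
If $Q_\gamma$ is proportional to $Q_{\tau^j}$ on null vectors, then $\gamma$ belongs to the subgroup $\Gamma_0\subset\Gamma$ which fixes $0$ and $\infty$. For $\gamma\in\Gamma_0$ write $\gamma x=e^{\ell_\gamma}R_\gamma x$. Let $\Theta(S)$ denote the trace-free symmetric part of a matrix $S$. Since
\[
Q_\gamma(X_x)=2\cosh\ell_\gamma\,|x|^2-2\langle x,R_\gamma x\rangle,
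\]
proportionality means $I(\gamma)=I(\tau^j)$, where
\[
I(\gamma):=\frac{\Theta(R_\gamma)}{\cosh\ell_\gamma-\frac1n\tr R_\gamma}\qquad(\gamma\neq1).
\]
Call $\gamma\in\Gamma_0\setminus\{1,\tau^j\}$ a \emph{partner} of $j$ if $\ell_\gamma\geq0$ and $I(\gamma)=I(\tau^j)$. As $I(\gamma^{-1})=I(\gamma)$, it suffices to find $j\in\mathcal J$ without a partner.

By discreteness only finitely many $\gamma\in\Gamma_0$ have $\ell_\gamma$ in a given bounded set. So $\Gamma_0$ is a finite union of cosets $\gamma_i\langle\tau\rangle$, and $\langle\tau^r\rangle$ is normal in $\Gamma_0$ for some $r\geq1$. Conjugation preserves $\ell_\gamma$, hence $\tau^r$ is central. The powers of $R^r$ are still dense in $\TT$. So every $R_\gamma$ commutes with $\TT$ and acts on $\Pi$ as a rotation by some angle $\beta_\gamma$.

For unit vectors $v\perp\Pi$ we get
\[
\langle e_1,\Theta(R_\gamma\rho_\varphi)e_1\rangle-\langle v,\Theta(R_\gamma\rho_\varphi)v\rangle
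=\cos(\beta_\gamma+\varphi)-\langle v,R_\gamma v\rangle .
\]
This has two consequences.
\begin{enumerate}
\item[(i)] For every $\gamma\in\Gamma_0$ the map $S\mapsto\Theta(R_\gamma S)$ is not identically zero on $\TT$.
\item[(ii)] For $\gamma\neq1$ the map $S\mapsto\Theta(R_\gamma S)-e^{\ell_\gamma}\Theta(S)$ is not identically zero on $\TT$.
\end{enumerate}
Indeed, if the map in (ii) vanished, then
\[
\cos(\beta_\gamma+\varphi)-\langle v,R_\gamma v\rangle=e^{\ell_\gamma}(\cos\varphi-1)
\]
for all $\varphi$ and $v$. This forces $\ell_\gamma=0$, $\beta_\gamma\in2\pi\mathbb Z$ and $R_\gamma v=v$, that is $\gamma=1$.

\textbf{Step 4.} \emph{Most $j\in\mathcal J$ have no partner.}
For $\gamma\neq1$ with $\ell_\gamma\geq0$, the denominator of $I(\gamma)$ lies between $C^{-1}e^{\ell_\gamma}$ and $Ce^{\ell_\gamma}$, and it equals $\frac12e^{\ell_\gamma}+O(1)$. After shrinking $\mathcal O$ and increasing $j_0$, there is an $a>0$ with
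\[
a\leq e^{j\ell}\,|I(\tau^j)|\leq ae^{\ell/2}\qquad\text{for }j\in\mathcal J .
\]
Hence different $j\in\mathcal J$ have different partners, and every partner of $j$ satisfies $\ell_\gamma\leq j\ell+C$. Fix a large number $L$.

First consider partners with $\ell_\gamma\geq j\ell-L$. Then $\gamma=\delta\tau^j$, where $\delta\neq1$ belongs to a finite subset of $\Gamma_0$ independent of $j$. The equation $I(\delta\tau^j)=I(\tau^j)$ gives
\[
\Theta(R_\delta R^j)-e^{\ell_\delta}\Theta(R^j)=O(e^{-j\ell}).
\]
By (ii) and ($*$), the $j$ with such a partner have density zero.

Next consider partners with $0\leq\ell_\gamma<j\ell-L$. They satisfy
\[
|\Theta(R_\gamma)|\leq Ce^{\ell_\gamma}|I(\tau^j)|\leq Ce^{-L}.
\]
If $j\leq j_1$, then $\gamma=\gamma_i\tau^m$ with $-C\leq m\leq j_1+C$. By (i) and ($*$), the number of such $\gamma$ is at most $(\varepsilon_L+o(1))\,j_1$ as $j_1\to\infty$, where $\varepsilon_L\to0$ as $L\to\infty$. Different $j$ have different partners. So the $j$ with a partner of this kind have upper density at most $\varepsilon_L$.

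For large $L$ this is less than the lower density of $\mathcal J$. Thus some $j\in\mathcal J$ has no partner, and $\tau^j$ is simple.
\end{proof}

\section{Fuchsian holonomy and vanishing mass endomorphism}\label{sec.fuchs}

In this last section we show that Theorem~\ref{main} is sharp.

\begin{proof}[Proof of Theorem~\ref{thm.fuchs}]
The mass endomorphism of $S^n$ vanishes, so we may assume $\Gamma\neq\{1\}$. In both parts of the theorem $\Gamma$ is then infinite, and $\Lambda\neq\emptyset$.

Let $x$ and $y$ vary in a compact subset of $\Omega$. For all but finitely many $\gamma$, the norm of $G_\gamma(x,y)$ is at most $C|\gamma'(y)|^{(n-1)/2}$, with the conformal factor taken in the round metric. So $\sum_\gamma G_\gamma$ converges by Theorem~\ref{thm.SYN}. By the conformal covariance of $G_1$, the sum has the same equivariance and the same singularities as $\cG$. The difference defines harmonic spinors on $M$, so it vanishes. Hence
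\[
\alpha(x)=\sum_{\gamma\neq1}G_\gamma(x,x).
\]

If $\Gamma$ is Fuchsian, then every $\gamma\neq1$ is a pure dilation in adapted coordinates, so $\tilde R=\pm1$. By \eqref{eq.pair} the terms of $\gamma$ and $\gamma^{-1}$ cancel in these coordinates. By conformal covariance they cancel in all coordinates. Thus $\alpha\equiv0$.

Now let $n=3$, let $\Gamma$ be torsion-free, and assume $\alpha\equiv0$. The Poincar\'e series of a parabolic element diverges for exponents $s\leq\frac12$. So by Theorem~\ref{thm.SYN} all non-trivial elements are loxodromic.

Suppose that one of them has a non-trivial rotational part. The subgroup fixing both of its fixed points is infinite cyclic. A generator $\gamma_0x=e^\ell Rx$ with $\ell>0$ rotates a plane $\Pi$ by an angle $\vartheta\in(0,\pi]$, so (S1) holds. For a unit vector $e_3\perp\Pi$, the value of \eqref{eq.pair} at $e_3$ is
\[
\pm4\sinh\tfrac\ell2\,\sin\tfrac\vartheta2\;e_3e_1e_2\neq0,
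\]
which is (S2). Moreover
\[
\frac{Q_{\gamma_0^j}(X_{e_1})}{Q_{\gamma_0^j}(X_{e_3})}=1+\frac{\sin^2(j\vartheta/2)}{\sinh^2(j\ell/2)} .
\]
For $j\geq2$ this is strictly smaller than for $j=1$, because $|\sin(j\vartheta/2)|\leq j\sin(\vartheta/2)$ and $\sinh(j\ell/2)>j\sinh(\ell/2)$. This gives (S3). So $\gamma_0$ is simple, and Proposition~\ref{prop.access} and Theorem~\ref{thm.edge} contradict $\alpha\equiv0$.

All rotational parts are therefore trivial, and by Theorem~\ref{main} the limit set lies in a circle. If it has two points, then $\Gamma$ is generated by a dilation and is Fuchsian. Otherwise $\Gamma\subset\OO(1,2)\times\OO(2)$. The second component of an element is a restriction of its rotational part, so it is trivial. Hence $\Gamma\subset\SO_0(1,2)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ammann} B.~Ammann, \emph{The smallest Dirac eigenvalue in a spin-conformal class and cmc immersions}, Comm. Anal. Geom. \textbf{17} (2009), 429--479.

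\bibitem{ADHH} B.~Ammann, M.~Dahl, A.~Hermann, and E.~Humbert, \emph{Mass endomorphism, surgery and perturbations}, Ann. Inst. Fourier \textbf{64} (2014), 467--487.

\bibitem{AGHM} B.~Ammann, J.-F.~Grosjean, E.~Humbert, and B.~Morel, \emph{A spinorial analogue of Aubin's inequality}, Math. Z. \textbf{260} (2008), 127--151.

\bibitem{AHM} B.~Ammann, E.~Humbert, and B.~Morel, \emph{Mass endomorphism and spinorial Yamabe type problems on conformally flat manifolds}, Comm. Anal. Geom. \textbf{14} (2006), 163--182.

\bibitem{CG} S.~S.~Chen and L.~Greenberg, \emph{Hyperbolic spaces}, Contributions to Analysis, Academic Press, 1974, 49--87.

\bibitem{CL} O.~Chodosh and C.~Li, \emph{Generalized soap bubbles and the topology of manifolds with positive scalar curvature}, Ann. of Math. \textbf{199} (2024), 707--740.

\bibitem{HJ} L.~Habermann and J.~Jost, \emph{Green functions and conformal geometry}, J. Differential Geom. \textbf{53} (1999), 405--443.

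\bibitem{Hermann} A.~Hermann, \emph{Generic metrics and the mass endomorphism on spin three-manifolds}, Ann. Global Anal. Geom. \textbf{37} (2010), 163--171.

\bibitem{HKPS} E.~Hijano, P.~Kraus, E.~Perlmutter, and R.~Snively, \emph{Witten diagrams revisited: the AdS geometry of conformal blocks}, J. High Energy Phys. (2016), no.~1, 146.

\bibitem{IX} T.~Isobe and T.~Xu, \emph{Solutions of spinorial Yamabe-type problems on $S^m$: perturbations and applications}, arXiv:2304.02807.

\bibitem{KL} D.~Khavinson and E.~Lundberg, \emph{A tale of ellipsoids in potential theory}, Notices Amer. Math. Soc. \textbf{61} (2014), 148--156.

\bibitem{Nayatani} S.~Nayatani, \emph{Patterson--Sullivan measure and conformally flat metrics}, Math. Z. \textbf{225} (1997), 115--131.

\bibitem{PR} G.~Prasad and A.~S.~Rapinchuk, \emph{Existence of irreducible $\R$-regular elements in Zariski-dense subgroups}, Math. Res. Lett. \textbf{10} (2003), 21--32.

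\bibitem{Riesz} M.~Riesz, \emph{L'int\'egrale de Riemann--Liouville et le probl\`eme de Cauchy}, Acta Math. \textbf{81} (1949), 1--223.

\bibitem{Schoen} R.~Schoen, \emph{Conformal deformation of a Riemannian metric to constant scalar curvature}, J. Differential Geom. \textbf{20} (1984), 479--495.

\bibitem{SY} R.~Schoen and S.-T.~Yau, \emph{Conformally flat manifolds, Kleinian groups and scalar curvature}, Invent. Math. \textbf{92} (1988), 47--71.

\bibitem{SX} Y.~Sire and T.~Xu, \emph{On the B\"ar--Hijazi--Lott invariant for the Dirac operator and a spinorial proof of the Yamabe problem}, arXiv:2112.03640.

\bibitem{WX} J.~Wei and T.~Xu, \emph{Noncompactness and a sharp dimension threshold for the spinorial Yamabe equation}, arXiv:2611.38828.

\bibitem{Weinstein} A.~Weinstein, \emph{Generalized axially symmetric potential theory}, Bull. Amer. Math. Soc. \textbf{59} (1953), 20--38.

\end{thebibliography}

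\end{document}
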